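# Choiceless polynomial time: inability to express, without liftings

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§1 The logic recalled

> [We recall choiceless polynomial time in the form used by Shelah [Sh], and list the results to be reproved.]

§2 The general criterion and its proof by charts

> [We prove Shelah's criterion for two models to be indistinguishable, with and without counting. The induction carries one statement: the elements built so far can be named by small tuples so that atomic formulas are invariant. Partial automorphisms are never lifted to sets.]

§3 The random example

> [The dichotomy for random models comes from a minimal set of coordinates and one added element. The 0-1 law follows, and the almost sure answer is the one computed on the countable random model.]

§4 Final comments

> [Two examples explain our reading of the criterion. We also treat the remaining conventions of [Sh].]

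## §1 The logic recalled

Choiceless polynomial time is due to Blass, Gurevich and Shelah [BGS]. A computation builds sets over the elements of its input. It may do polynomially much work in parallel, but it cannot pick an arbitrary element.

The lower bounds of [BGS] use automorphisms, and a random model has no nontrivial ones. Shelah therefore gave a criterion in terms of partial automorphisms [Sh, 2.13], with a version for counting [Sh, 2.14], and deduced a 0-1 law [Sh, 3.2, 3.2A]. Blass and Gurevich [BG] worked out his proof in detail for graphs, and we know of no simpler proof in the literature. We reprove these results in 2.7, 2.9, 3.3 and 3.4, using no lemma from these papers. The 1998 text leaves some hypotheses unspecified and omits a necessary one; see 2.3 and 4.1.

Throughout, $\tau$ is a finite vocabulary of predicates of positive arity, and models are nonempty. A formula has *width* $\le k$ if each of its subformulas has at most $k$ free variables. We write $\psi(N;\bar b)$ for $\{a\in N:N\models\psi(a;\bar b)\}$.

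**1.1 Definition.** 1) A *scheme* $\Upsilon$ is a finite list of first order formulas $\psi_\ell(x;\bar y_\ell)$. Their vocabulary consists of $\tau$, $\in$, a unary predicate $\mathrm{At}$, and a unary predicate $P_\ell$ for each $\ell$. It is a *$(k,s)$-scheme* if each $\psi_\ell$ has width $\le k$ and each $\bar y_\ell$ has length $\le s$.

2) Let $M$ be a $\tau$-model, possibly infinite, whose elements are regarded as atoms. The *stages* $N_t=N_t[M]$ are defined as follows.

- (a) $N_0$ has the universe of $M$, and its $P_\ell$ are empty.
- (b) *Step* $t$ produces the *families* $P_\ell^{N_{t+1}}=\{\psi_\ell(N_t;\bar b):\bar b\text{ from }N_t\}$. The universe of $N_{t+1}$ is the union of $N_t$ and these families.
- (c) In every stage $\in$ is membership, $\mathrm{At}$ is the set of atoms, and the relations of $\tau$ are those of $M$.

Thus every member of an element of $N_{t+1}$ lies in $N_t$.

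**1.2 Definition.** A *sentence of the logic* is a quadruple $\theta=(\Upsilon,\eta,\chi,\mathbf t)$. Here $\eta$ (the halting test) and $\chi$ (the output) are first order sentences about the stages, and $\mathbf t:\mathbb N\to\{1,2,\dots,\infty\}$ is a bound, usually a polynomial.

On a finite model $M$, a step is *too expensive* if one of its families has more than $\mathbf t(\|M\|)$ members. The *stopping time* is the least $t$ such that $N_t\models\eta$ or step $t$ is too expensive. If $N_t\models\eta$ at that time, the truth value of $\theta$ is that of $\chi$ in $N_t$. In all other cases it is undefined.

**1.3 Discussion.** The dynamic constants of [Sh, 1.1] are the families whose formulas have no parameters. The halting test used there, equality of two constants, is a special $\eta$. Adding $\mathrm{At}$ and the remaining $P_\ell$ only strengthens the logic.

One may instead call step $t$ too expensive when $\|N_{t+1}\|$, or $\|N_{t+1}\|+t+1$, exceeds the bound. Our proofs cover these conventions too. They use only that a permitted step has no family larger than the bound.

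## §2 The general criterion and its proof by charts

**2.1 Discussion.** Shelah equips each stage with a support relation and lifts every partial automorphism to it. The eleven clauses defining a lifting [Sh, 2.3] must be recovered at each step, and afterwards the two computations must still be compared.

We keep his hypotheses, and his idea of using the size bound through a dichotomy. But our maps act only on tuples of atoms. Suppose every element of a stage is named by a small tuple. A new set is then named by $s$ small tuples, those of its parameters. The dichotomy says that a small part of this long name determines the set, so we discard the rest. We give names in both models at once, so the comparison is part of the same induction.

The names resemble the forms and molecules of [BGS], which are also used in [DRR] and [OAI]. Those are built by recursion on rank, once a support theorem has been proved from automorphisms. Here neither is needed. Viewing a step as an interpretation goes back to [GPSK], and presenting a set by images of orbits of tuples is standard for nominal sets [BKL].

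Fix disjoint $\tau$-models $M_1,M_2$. Every tuple or set of atoms below lies in one specified model, and every map has a specified source and target. This applies also to empty tuples and maps.

**2.2 Definition.** 1) A *joint $k$-system* is a pair $(I,\mathcal G)$ satisfying (A)–(C).

- (A) $I$ is a family of subsets of $M_1$ and of $M_2$, closed under subsets and containing all singletons. Its members, and the tuples whose range is a member, are called *small*. Let $I[r]$ consist of the unions of at most $r$ small sets from one model.
- (B) $\mathcal G$ is a family of partial isomorphisms $f:M_i\to M_j$, for $i,j\in\{1,2\}$, taking small sets to small sets. It contains the four empty maps and is closed under restriction, inverse and composition.
- (C) If $f\in\mathcal G$ is defined on $A\in I[k-1]$, and $B$ is a small subset of the source of $f$, then $f{\restriction}A$ extends to a member of $\mathcal G$ defined on $B$.

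By iteration, (C) holds also for $A\in I[r]$ and $B\in I[k-r]$. We use it in this form.

2) If the range of $\bar a$ is in $I[k]$, its *orbit* is the set of all $f(\bar a)$ with $f\in\mathcal G$. By (B) and (C), the orbits partition such tuples, and each orbit meets both models.

3) The system is *$(T,s)$-dichotomical on $M_i$* if the following holds. Let $p$ be the part in $M_i$ of the orbit of a tuple with range in $I[s]$. Let $E$ be an equivalence relation on $p$ with at most $T$ classes. Suppose that $\bar aE\bar b$ implies $f(\bar a)Ef(\bar b)$ whenever $f:M_i\to M_i$ in $\mathcal G$ is defined on both tuples. Then there is a set $u$ of positions such that, for all $\bar a,\bar b\in p$,

$$\bar a{\restriction}u\text{ is small},\qquad\text{and}\qquad \bar a{\restriction}u=\bar b{\restriction}u\ \Rightarrow\ \bar aE\bar b .$$

**2.3 Discussion.** In [Sh, 2.1C, 2.12] the data are two systems $(M_i,I_i,\mathcal F_i)$ and a witness $\mathcal H$ to their equivalence. Take $I=I_1\cup I_2$, and let $\mathcal G$ consist of the restrictions of members of $\mathcal F_1\cup\mathcal F_2\cup\mathcal H\cup\mathcal H^{-1}$. Part 3) above is clause (E) there.

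Closure under composition includes $\mathcal H^{-1}\mathcal H\subseteq\mathcal F_1$ and $\mathcal H\mathcal H^{-1}\subseteq\mathcal F_2$. This is not listed in the 1998 text. It holds in the application there, and without it the criterion is false (4.1).

That text also leaves open how complicated $\Upsilon$ may be. We allow all $(k,s)$-schemes with $k\ge 2s+1$. The application in [Sh, 3.2] assumes $k\ge3s$ and width $\le s$.

Fix a joint $k$-system and $s\ge1$ with $k\ge2s+1$.

**2.4 The Main Definition.** Let $N^1,N^2$ be models with a common vocabulary.

1) A *chart* is a function $\sigma$ whose domain is an orbit, and which sends tuples from $M_i$ to elements of $N^i$.

2) For a set $\Sigma$ of charts, a *$\Sigma$-name* is a pair $\nu=(\sigma,\bar a)$ with $\sigma\in\Sigma$ and $\bar a\in\mathrm{Dom}(\sigma)$. Its *value* is $[\nu]=\sigma(\bar a)$. If $f\in\mathcal G$ is defined on $\bar a$, we say that it is defined on $\nu$, and put $f\nu=(\sigma,f(\bar a))$.

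3) A formula $\varphi$ is *$\Sigma$-invariant* if

$$N^i\models\varphi([\nu_1],\dots,[\nu_r])\iff N^j\models\varphi([f\nu_1],\dots,[f\nu_r])$$

whenever $f:M_i\to M_j$ in $\mathcal G$ is defined on the $\Sigma$-names $\nu_1,\dots,\nu_r$.

4) $\Sigma$ is an *atlas* for $(N^1,N^2)$ if

- (a) the domains of its charts consist of small tuples;
- (b) every element of $N^i$ is the value of a name with tuple in $M_i$;
- (c) every atomic formula is $\Sigma$-invariant.

**2.5 Claim.** *If $\Sigma$ is an atlas, every formula of width $\le k$ is $\Sigma$-invariant. In particular, $N^1$ and $N^2$ satisfy the same sentences of width $\le k$.*

*Proof.* This is the usual pebble game induction, and only $\exists y\,\varphi(\bar x,y)$ needs attention. We may assume that $\bar x,y$ are exactly the free variables of $\varphi$, so $\bar x$ has length $<k$.

Let $f$ be defined on names for $\bar x$, and let $\mu$ name a witness for $y$. Restrict $f$ to the former names and, by (C), extend it to a map $g$ defined on $\mu$. By induction, $[g\mu]$ is a witness on the other side. For the converse use $f^{-1}$. For sentences use the empty map $M_1\to M_2$. $\square_{2.5}$

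**2.6 Claim.** *Assume*

- (a) *the system is $(T,s)$-dichotomical on $M_1$, and $\Upsilon$ is a $(k,s)$-scheme;*
- (b) *$\Sigma$ is an atlas for $(N_t[M_1],N_t[M_2])$;*
- (c) *each family produced by step $t$ on $M_1$ has at most $T$ members.*

*Then $\Sigma$ extends to an atlas for $(N_{t+1}[M_1],N_{t+1}[M_2])$.*

*Proof.* **Long names.** Take a formula $\psi(x;y_1,\dots,y_r)$ of $\Upsilon$, and $\Sigma$-names $(\sigma_1,\bar a_1),\dots,(\sigma_r,\bar a_r)$ in one model. On the orbit of the concatenation $\bar a_1\cdots\bar a_r$, whose range is in $I[s]$, define a chart $X$ by

$$X(\bar b_1\cdots\bar b_r)=\psi\bigl(N_t[M_j];\sigma_1(\bar b_1),\dots,\sigma_r(\bar b_r)\bigr)\qquad\text{for tuples from }M_j .$$

Let $\Lambda$ be the set of these charts. Every member of every new family is the value of a $\Lambda$-name.

$(*)_1$ *At stage $t+1$, atomic formulas are $(\Sigma\cup\Lambda)$-invariant.*

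The predicates of $\tau$ and $\mathrm{At}$ fail if a $\Lambda$-name is involved, and are otherwise unchanged. Equality and membership between values of $\Sigma$-names are also unchanged.

We translate the other cases into formulas about stage $t$. In the table, $z$ is an element of stage $t$, the sets $Y,Y'$ are defined by $\psi(x;\bar y),\psi'(x;\bar y')$, and $W$ is of either kind. Later lines use earlier ones.

| At stage $t+1$ | At stage $t$ |
|---|---|
| $z\in Y$ | $\psi(z;\bar y)$ |
| $z=Y$ | $\neg\mathrm{At}(z)\wedge\forall x\,(x\in z\leftrightarrow\psi(x;\bar y))$ |
| $Y=Y'$ | $\forall x\,(\psi(x;\bar y)\leftrightarrow\psi'(x;\bar y'))$ |
| $Y\in W$ | $\exists z\,(z=Y\wedge z\in W)$ |
| $P_\ell(W)$ | $\exists\bar y_\ell\,(W=\{x:\psi_\ell(x;\bar y_\ell)\})$ |

These formulas have width $\le k$, since $2s+1\le k$. Their arguments are values of $\Sigma$-names, and applying $f$ to a $\Lambda$-name applies $f$ to the names of its parameters. So 2.5 gives $(*)_1$.

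**Shortening.** Fix $X\in\Lambda$, with domain $p$. On the part of $p$ in $M_1$, the relation $X(\bar a)=X(\bar b)$ has at most $T$ classes by (c), and is preserved by $\mathcal G$ by $(*)_1$. Let $u$ be given by the dichotomy.

$(*)_2$ *If $\bar a,\bar b\in p$ lie in the same model and agree on $u$, then $X(\bar a)=X(\bar b)$.*

In $M_1$ this is the choice of $u$. If the tuples are in $M_2$, one member of $\mathcal G$ moves both to $M_1$, because $2s\le k$. The images agree on $u$, and $(*)_1$ carries the equality back.

The tuples $\bar a{\restriction}u$, for $\bar a\in p$, are small and lie in one orbit. They fill that orbit, since by (C) a map defined on $\bar a{\restriction}u$ agrees there with one defined on $\bar a$. By $(*)_2$, therefore,

$$X^-(\bar a{\restriction}u)=X(\bar a)$$

defines a chart.

**The new atlas.** Put $\Sigma'=\Sigma\cup\{X^-:X\in\Lambda\}$. Clauses (a) and (b) of 2.4(4) hold. In clause (c), the predicates of $\tau$ and $\mathrm{At}$ are handled as in $(*)_1$.

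Any other atomic formula involves at most two names. Let $f$ be defined on them, and restrict it to their small tuples. If the first name is $(X^-,\bar a{\restriction}u)$, extend the map to $\bar a$, using $2+s\le k$. The atoms now in use form a set in $I[s+1]$, so we can treat the second name in the same way, using $(s+1)+s\le k$.

The resulting map $g$ agrees with $f$ on both small tuples. Hence $X^-(f(\bar a{\restriction}u))=X(g(\bar a))$, and likewise for the second name. Now apply $(*)_1$ to $g$. $\square_{2.6}$

**2.7 Main Conclusion.** *Assume that $(I,\mathcal G)$ is a joint $k$-system on $M_1,M_2$, that $s\ge1$ and $k\ge2s+1$, and that $\Upsilon$ is a $(k,s)$-scheme.*

1) *Suppose the system is $(T,s)$-dichotomical on $M_1$, and every family produced on $M_1$ by a step $<t$ has at most $T$ members. Then $N_t[M_1]$ and $N_t[M_2]$ satisfy the same sentences of width $\le k$.*

2) *For $i=1,2$ let $\theta_i=(\Upsilon,\eta,\chi,\mathbf t_i)$, with $\eta,\chi$ of width $\le k$. Suppose each $M_i$ is finite and the system is $(\mathbf t_i(\|M_i\|),s)$-dichotomical on it. If $\theta_i$ has a truth value in $M_i$, with stopping time $t$, then in $M_{3-i}$ one of the following holds:*

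- (α) *$\theta_{3-i}$ has the same truth value and the same stopping time;*
- (β) *$\theta_{3-i}$ is undefined, with stopping time $<t$.*

*Proof.* 1) The charts $\langle a\rangle\mapsto a$, one for each orbit of tuples of length one, form an atlas at stage $0$. Apply 2.6 $t$ times, and then 2.5.

2) By symmetry let $i=1$. By 1), the two computations agree on $\eta$ and $\chi$ at all stages $\le t$. So the one on $M_2$ stops at $t$ with the same answer, unless an earlier step is too expensive. $\square_{2.7}$

Part 1) asks for neither a dichotomy nor a size bound on $M_2$, which may be infinite.

We turn to counting. The additional hypothesis is that of [Sh, 2.2B, 2.12(3)].

**2.8 Definition.** 1) For $A$ and $\bar b$ in $M_i$, the *orbit of $\bar b$ over $A$* consists of the tuples $g(\bar b)$, where $g:M_i\to M_i$ in $\mathcal G$ is the identity on $A$.

2) A system on finite models is *$s$-super* if the following holds. Let $\bar b$ be small. Let $E$ be an equivalence relation on its orbit, relating only tuples from the same model, and preserved by $\mathcal G$. If $f\in\mathcal G$ is defined on $\bar b$ and on $A\in I[s]$, then the orbit of $\bar b$ over $A$ and the orbit of $f(\bar b)$ over $f(A)$ meet equally many $E$-classes.

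**2.9 Claim.** *If the system is $s$-super, then 2.7 remains true when formulas may also be formed by*

$$|\{x:\varphi(x,\bar y)\}|=z\qquad\text{and}\qquad|\{x:\varphi(x,\bar y)\}|>\mathbf t(|\mathrm{At}|).$$

*Here $\bar y$ has length $\le s$, and numbers are von Neumann ordinals.*

*Proof.* It suffices to add these cases to the induction in 2.5, for a pair of stages $N^1,N^2$. Let $\varphi$ be invariant, and let $f:M_i\to M_j$ be defined on names $\bar\nu$ for $\bar y$. Let $A\in I[s]$ be the set of atoms in these names.

For $h\in\mathcal G$ with domain in $I[s]$, write $x\approx_hx'$ if $x=[\mu]$ and $x'=[g\mu]$ for some name $\mu$ and some $g\supseteq h$ in $\mathcal G$. In that case *any* name $\mu'$ of $x$ will serve. Indeed, restrict $g$ to $\mathrm{Dom}(h)$ and $\mu$, extend it to $\mu'$ using $s+2\le k$, and apply invariance of equality.

It follows that $x\approx_hx'\approx_{h'}x''$ implies $x\approx_{h'h}x''$. Also $\approx_h$ is total by (C), and its converse is $\approx_{h^{-1}}$. So $\approx_{\mathrm{id}_A}$ and $\approx_{\mathrm{id}_{f(A)}}$ are equivalence relations on $N^i$ and $N^j$, and $\approx_{f\restriction A}$ matches their classes bijectively.

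The class of $\sigma(\bar b)$ is the $\sigma$-image of the orbit of $\bar b$ over $A$. Hence matched classes have equal size, by 2.8(2) for the relation $\sigma(\bar b)=\sigma(\bar b')$. By invariance, $\varphi(x,[\bar\nu])$ and $\varphi(x,[f\bar\nu])$ have one constant truth value on two matched classes. So they have equally many solutions.

Taking $\varphi=\mathrm{At}(x)$ gives $\|M_1\|=\|M_2\|$, which settles the second kind of formula. For the first kind we need that "$z=m$" is invariant for each number $m$. It is, being expressed by the first order formula of width $2$

$$\delta_m(z):=\neg\mathrm{At}(z)\wedge\forall x\Bigl(x\in z\to\bigvee_{l<m}\delta_l(x)\Bigr)\wedge\bigwedge_{l<m}\exists x\,(x\in z\wedge\delta_l(x)).$$

$\square_{2.9}$

## §3 The random example

In this section "type" means complete quantifier free type.

**3.1 Definition.** A *pattern* over $A\subseteq M$ assigns truth values to the formulas $R(\bar z)$, where $R\in\tau$, the entries of $\bar z$ come from $A\cup\{x\}$, and $x$ occurs. The model $M$ is *$(r,K)$-random* if, whenever $|A|<K$, each pattern over $A$ is realized by at least $r$ elements outside $A$.

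A partial isomorphism into a $(1,K)$-random model, with fewer than $K$ elements in its domain, can be extended to any further element.

The next claim is a finite form of weak elimination of imaginaries in the countable random model; for that property under free amalgamation see [Co].

**3.2 Claim.** *Let $M$ be $(r,K)$-random, with $r\ge1$ and $2m<K$. Let $p$ be the set of realizations of the type of a tuple with at most $m$ distinct entries. Let $E$ be an equivalence relation on $p$, preserved by partial automorphisms. Let $u$ be a minimal set of positions such that tuples agreeing on $u$ are equivalent, and put $j=|u|$.*

*Then $j\le m$, and $E$ has at least $r^j/j!$ classes.*

*Proof.* By minimality the entries at the positions in $u$ are distinct, so $j\le m$.

For $\bar a,\bar b\in p$, a partial automorphism whose domain is the set of entries of $\bar a{\restriction}u$ and $\bar b{\restriction}u$ extends to $\bar a$ and $\bar b$. So the restrictions to $u$ are all the realizations of one type, and the relation that $E$ induces on them is again preserved. We may therefore assume that $u$ is the set of all positions.

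Choosing entries one at a time gives $|p|\ge r^j$. It is thus enough to show that equivalent tuples have the same range, for then each class has at most $j!$ members.

Suppose that $\bar aE\bar b$ and $a_i$ does not occur in $\bar b$. By minimality there are inequivalent $\bar c,\bar c'\in p$ which differ only at position $i$. We seek an element $e$ outside $\bar a$ and $\bar b$ such that, if $\bar a'$ is $\bar a$ with $a_i$ replaced by $e$, then

- (i) $\bar a'\bar b$ has the type of $\bar a\bar b$;
- (ii) $\bar a\bar a'$ has the type of $\bar c\bar c'$.

Demand (i) is a pattern for $e$ over $\mathrm{Rang}(\bar a\bar b)\setminus\{a_i\}$. Demand (ii) is a pattern over $\mathrm{Rang}(\bar a)$. On the common part, $\mathrm{Rang}(\bar a)\setminus\{a_i\}$, both say that $\bar a'\in p$. So they extend to one pattern over $\mathrm{Rang}(\bar a\bar b)$, and $e$ exists.

By (i), $\bar a'E\bar b$, so $\bar aE\bar a'$. By (ii), $\bar cE\bar c'$, a contradiction. $\square_{3.2}$

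**3.3 Claim.** *Assume*

- (a) *$s,q\ge1$ and $k\ge2s+1$;*
- (b) *$M_1$ is $(r,kq)$-random, where $r\ge sq$ and $T<r^{q+1}/(q+1)!$;*
- (c) *$M_2$ is $(1,kq)$-random.*

*Let $I$ consist of the sets of size $\le q$, and $\mathcal G$ of all partial isomorphisms of size $\le kq$. Then $(I,\mathcal G)$ is a joint $k$-system, $(T,s)$-dichotomical on $M_1$.*

*Proof.* Clauses (A) and (B) are immediate, and (C) follows by adding one element at a time. Orbits are the sets of realizations of types.

Given $E$ as in 2.2(3), apply 3.2 with $m=sq$. If $j>q$, then since $j\le sq\le r$, the number of classes is at least

$$r^j/j!\ \ge\ r^{q+1}/(q+1)!\ >\ T .$$

So $j\le q$, and the restrictions to $u$ are small. $\square_{3.3}$

In [Sh, 3.2] the hypotheses include that $k\ge3s$ and that each $M_i$ is $(r_i,k)$-random with $\mathbf t_i(\|M_i\|)<r_i-s$. That result follows from 2.7(2) and the case $q=1$ of 3.3, applied to each side.

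Now fix a probability $p_R\in(0,1)$ for each $R\in\tau$. Let $\mathbf M_n$ be the model on $\{1,\dots,n\}$ in which each $R(\bar a)$ holds independently with probability $p_R$. Let $M_\infty$ be a countable model which is $(1,K)$-random for all $K$. It is obtained by repeatedly adding realizations of all patterns over finite sets.

**3.4 Conclusion (the 0-1 law).** *Let $\theta=(\Upsilon,\eta,\chi,\mathbf t)$ be a sentence without counting, where $\mathbf t$ is a polynomial, or just $\mathbf t(n)\le n^{O(\log\log n)}$. With probability tending to $1$, the following holds.*

> *If $\theta$ has a truth value in $\mathbf M_n$, then its stopping time is the least $t$ with $N_t[M_\infty]\models\eta$, and its value is that of $\chi$ in $N_t[M_\infty]$.*

*Hence at least one of $\Pr(\theta\text{ is true})$ and $\Pr(\theta\text{ is false})$ tends to $0$. If $\theta$ is defined with probability tending to $1$, then $\Pr(\theta\text{ is true})$ tends to $0$ or to $1$.*

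*Proof.* Fix $s\ge1$ and $k\ge2s+1$ such that $\Upsilon$ is a $(k,s)$-scheme and $\eta,\chi$ have width $\le k$. For large $n$, choose a positive integer $q=O(\log\log n)$ with $\mathbf t(n)\le n^{q/3}$. Put $r=\lfloor\sqrt n\rfloor$ and $K=kq$. Eventually $r\ge sq$ and

$$\frac{r^{q+1}}{(q+1)!}\ \ge\ \Bigl(\frac r{q+1}\Bigr)^{q+1}\ \ge\ n^{(q+1)/3}\ >\ \mathbf t(n).$$

By 3.3 and 2.7(1), the displayed assertion holds whenever $\mathbf M_n$ is $(r,K)$-random. It remains to estimate the probability of this, in the usual way for extension axioms [Fa].

Let $\rho$ be the largest arity in $\tau$, and $\delta$ the least of the numbers $p_R,1-p_R$. Put $\varepsilon=\delta^{|\tau|K^\rho}=n^{-o(1)}$. Over a set $A$ of size $<K$ there are at most $1/\varepsilon$ patterns. The elements outside $A$ realize a given pattern independently, each with probability at least $\varepsilon$.

Divide these elements into $r$ blocks of size at least $\sqrt n/2$. If the pattern has fewer than $r$ realizations, some block has none. So $(r,K)$-randomness fails with probability at most

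$$n^K\,\varepsilon^{-1}\,r\,\exp(-\varepsilon\sqrt n/2),$$

which tends to $0$. $\square_{3.4}$

**3.5 Comment.** The bound $n^{\log\log n}$ is the one suggested in [Sh, 3.2B]. For undirected graphs, let a pattern over $A$ specify the neighbours of $x$ in $A$; the proofs are unchanged.

## §4 Final comments

In the two examples, $\tau$ consists of one unary predicate $Q$.

**4.1 Example.** The criterion fails if the closure condition noted in 2.3 is dropped. Let $s=2$ and $k\ge5$. Let $M_1,M_2$ have the same very large size, with $|Q^{M_1}|=k$ and $|Q^{M_2}|=k+1$. Call the sets of size $\le1$ small. Let $\mathcal F_i$ consist of the identity maps of size $\le k$, and $\mathcal H$ of all partial isomorphisms $M_1\to M_2$ of size $\le k$.

The back and forth conditions hold. Every $\mathcal F_i$-orbit is a single tuple, so both dichotomies hold with $u=\emptyset$.

Now use the formula $\psi(x;y,z):=x\in y\vee(x=z\wedge Q(z))$. For $t\ge1$, the sets in $N_t$ are the subsets of $Q$ of size $\le t$, so no family has more than $2^{k+1}$ members. Yet $\exists y\,\forall x\,(Q(x)\to x\in y)$ holds in $N_k[M_1]$ and fails in $N_k[M_2]$.

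**4.2 Example.** The exception for undefined values, which is also present in [Sh, 2.13], cannot be removed. Let $\mathbf t(n)=n$, and take

$$\psi(x;y):=x=y\wedge\bigl(Q(y)\vee\exists z\,(z\in y\wedge Q(z))\bigr),\qquad\eta:=\exists x\exists y\exists z\,(x\in y\wedge y\in z).$$

If $\emptyset\ne Q\ne M$, then $\eta$ first holds in $N_2$, and the family leading to $N_2$ has $2|Q|+1$ members. So for $p_Q=1/2$, the probability that the sentence is defined tends to $1/2$.

**4.3 Discussion.** 1) In the variant [Sh, 1.4], an oversized family is omitted and the computation continues. The proof of 2.6 applies to every step at which the two computations omit the same families: leave these out of $\Lambda$. Some such proviso is needed, as 4.2 shows with $|Q|=0.4n$ and $|Q|=0.6n$.

2) With no bound, [Sh, 1.2] evaluates $\chi$ in $\bigcup_tN_t$ if the computation never halts. Take $T=\infty$. The atlases given by 2.6 increase, and their union is an atlas for the two unions in the vocabulary $\tau\cup\{\in,\mathrm{At}\}$. So 2.5 covers this case too.

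3) We make no claim about the further assertion [Sh, 3.6] that the logic with counting does not capture polynomial time. The majority question proposed there can be decided by counting. For a proof of that separation see [OAI].
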